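# A Short Proof that Directed Feedback Vertex Set Has a Linear Time Parameterized Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed Feedback Vertex Set (DFVS) asks whether a digraph with $n$ vertices and $m$ arcs can be made acyclic by deleting at most $k$ vertices. Lokshtanov, Ramanujan and Saurabh [arXiv 2016, SODA 2018] solved it in time $O(k!\,4^k k^5(n+m))$. They derived this from a general theorem that turns a compression routine into an algorithm for the full problem without losing a factor of $n$. We give a short proof of that theorem, with the same hypotheses and the same running time. The original argument constructs a tight separator sequence and analyses the types of its members. We replace both steps by one run of the augmenting path algorithm, in which the lighter side of the cut is enlarged whenever no augmentation is possible.

## 1 Introduction

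Feedback set problems ask for a few vertices or arcs that destroy all cycles of a graph. We consider the vertex version on digraphs, and call a vertex set that meets all directed cycles a *dfvs*.

> **Directed Feedback Vertex Set (DFVS)**
>
> *Instance:* A digraph $D$ with $n$ vertices and $m$ arcs, and an integer $k\ge 1$.
>
> *Parameter:* $k$.
>
> *Question:* Does $D$ have a dfvs with at most $k$ vertices?

Chen, Liu, Lu, O'Sullivan and Razgon [1] proved that DFVS is fixed-parameter tractable. Lokshtanov, Ramanujan and Saurabh [6] then made the dependence on the input size linear.

**Theorem 1** ([6]). *DFVS can be solved in time $O(k!\,4^k k^5(n+m))$.*

This is an application of the main theorem of [6], stated below as Theorem 2, which covers a whole class of deletion problems. We reprove both results. Our proof of Theorem 2 uses no external result other than the linear time computation of strong components [9]. To deduce Theorem 1 we plug in the compression routine of Chen et al., as is done in [6].

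**Dependence on input size.** The case $k=1$ was solved in linear time by Garey and Tarjan [4]. The algorithm of [1] uses iterative compression [8]: it inserts the vertices one by one and, after each insertion, calls a routine that improves a slightly oversized solution. This costs a factor of $n$, which Theorem 2 removes. More recently, Xiong and Xiao [10] simplified the compression routine and obtained the bound $k!\,2^{o(k)}(n+m)$. They too get the linear dependence by invoking Theorem 2, and we know of no earlier proof of that theorem other than the one by its authors.

**Methodology.** We keep the recursive plan of [6]. One deletes a set $S$ of $O(k)$ vertices, solves the remaining pieces recursively, and compresses the union of $S$ and their solutions. This takes linear time provided that each recursive step lowers the parameter or halves the instance. The difficulty is to find $S$.

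In [6], a chain of minimum separators in the style of [7] is refined recursively into a *tight separator sequence*. The set $S$ is then extracted by a case analysis over six types of separators, with four possible outcomes. We use a lemma with a single outcome instead. In a digraph with nonnegative integer vertex weights, call a set *light* if it carries at most half of the total weight, and *heavy* otherwise.

**Lemma 1.1.** *Let $D$ be a vertex-weighted digraph that has a $u$-$v$ path, and let $k\ge1$. In time $O(k(n+m))$ one can compute a set $S\supseteq\{u,v\}$ of at most $2k+2$ vertices with the following property. If a strong component of $D-S$ is heavy in $D$, then it contains no $u$-$v$ separator of $D$ of size at most $k$.*

To prove the lemma, we push flow from $u$ to $v$. When the flow is blocked, either the region reachable from the sources or the region that reaches the sinks is light. We absorb that region and its boundary into the sources or the sinks, and continue. This procedure is not new. Up to minor details it is the FlowCutter heuristic of Hamann and Strasser [5] for graph bisection, whose incremental use of flows goes back to Yang and Wong [11].

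Our contribution is to observe what the procedure certifies once the flow exceeds $k$ or the two sides meet: every small separator must touch one of the two light regions. The part between them therefore cannot contain a whole solution, and its parameter drops.

## 2 Preliminaries

**Digraphs.** Paths and cycles are directed, and a single vertex counts as a path. We identify a strong component with its vertex set. For a vertex set $Y$, the set $N^+[Y]$ consists of $Y$ and its out-neighbors, and $N^-[Y]$ consists of $Y$ and its in-neighbors. A *$u$-$v$ separator* is a vertex set that avoids $u$ and $v$ and meets every $u$-$v$ path.

**Structures.** We use the framework of [6]. An *$\epsilon$-structure* $Q=(D,R_1,\dots,R_\ell)$ consists of a digraph $D$ and relations on $V(D)$ of positive arity at most $\epsilon$. Its size is $|Q|=n+m+\epsilon\sum_i|R_i|$. The *induced substructure* $Q[Y]$ keeps the vertices, arcs and tuples lying inside $Y$, and $Q-Y$ stands for $Q[V(D)\setminus Y]$.

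Let $\mathcal Q$ be a family of $\epsilon$-structures, all with the same number and arities of relations. The family is

- *linear-time recognizable* if membership of $Q$ can be tested in time $O(|Q|)$;
- *hereditary* if it is closed under taking induced substructures;
- *rigid* if it contains all structures without arcs, and $Q\in\mathcal Q$ holds exactly when $Q[C]\in\mathcal Q$ for all strong components $C$ of $D$.

A *deletion set* of $Q$ is a set $X\subseteq V(D)$ with $Q-X\in\mathcal Q$.

> **$\mathcal Q$-Deletion($\epsilon$)**
>
> *Instance:* An $\epsilon$-structure $Q$ and an integer $k\ge1$.
>
> *Parameter:* $k$.
>
> *Question:* Does $Q$ have a deletion set with at most $k$ vertices?

To *solve* $(Q,k)$ means to return a minimum deletion set if its size is at most $k$, and No otherwise. As in [6], a *compression algorithm* solves $(Q,k)$ when it is also given some deletion set $W$.

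## 3 The FPT algorithm for $\mathcal Q$-Deletion($\epsilon$)

We now derive the main theorem from Lemma 1.1, whose proof is in Section 5.

**Theorem 2** ([6]). *Let $\mathcal Q$ be a linear-time recognizable, hereditary and rigid family of $\epsilon$-structures. Fix constants $\gamma\ge1$ and $d>1$, and let $f:\mathbb N\to\mathbb N$ satisfy $f(t)\ge t$ and $f(t-1)\le f(t)/d$ for all $t\ge1$. Suppose that we have*

- *a compression algorithm $\mathbf A$ with running time $O(f(k)\,|Q|^\gamma\,|W|)$, and*
- *an algorithm $\mathbf B$ that, for $Q\notin\mathcal Q$, finds in time $O(|Q|)$ vertices $u,v$ such that each deletion set avoiding $u$ and $v$ is a $u$-$v$ separator.*

*Then every instance $(Q,k)$ of $\mathcal Q$-Deletion($\epsilon$) can be solved in time $O(f(k)\,k\,|Q|^\gamma)$.*

Call a vertex set $Y$ *bad* if $Q[Y]\notin\mathcal Q$. By heredity, if $X$ is a deletion set of $Q$, then $X\cap Y$ is a deletion set of $Q[Y]$. In particular, $X$ meets every bad set.

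Give each vertex $x$ of $Q$ the weight
$$w(x)=1+(\text{out-degree of }x)+\epsilon\cdot(\text{number of tuples whose first entry is }x).$$
The total weight is $|Q|$, and $|Q[Y]|\le w(Y)$ for all $Y$. Hence $|Q[Y]|\le|Q|/2$ whenever $Y$ is light.

**Description of the algorithm.** On input $(Q,k)$, where we allow $k=0$, do the following.

1. If $Q\in\mathcal Q$, return $\emptyset$. Otherwise, if $k=0$, return No.
2. Take a bad strong component $K$ of $D$, which exists by rigidity. Run $\mathbf B$ on $Q[K]$ to get $u$ and $v$. Apply Lemma 1.1 to $D,w,u,v,k$ to get $S$.
3. Let $C_1,\dots,C_r$ be the bad strong components of $D-S$, where possibly $r=0$. Put $k'=k$ if $r=1$ and $C_1$ is light, and $k'=k-1$ otherwise.
4. Solve each $(Q[C_i],k')$ recursively, and call the answer $X_i$. If some answer is No, or if $\sum_i|X_i|>k$, return No.
5. Return the output of $\mathbf A$ on $Q$, $k$ and $W=S\cup X_1\cup\dots\cup X_r$.

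**Correctness.** We use induction on $|Q|$. Since $u\in S$, all recursive calls are on smaller structures.

As $u$ and $v$ lie in the strong component $K$, there is a $u$-$v$ path, so Lemma 1.1 applies. Moreover, all $u$-$v$ paths of $D$ lie inside $K$. If $X$ is a deletion set of $Q$ avoiding $u$ and $v$, then $X\cap K$ meets all these paths by the guarantee of $\mathbf B$. So $X$ is a $u$-$v$ separator of $D$.

Suppose that $Q$ has a deletion set $X$ with $|X|\le k$. We claim that $|X\cap C_i|\le k'$ for every $i$.

- If $r\ge2$, then $X$ also meets a bad component other than $C_i$, so $|X\cap C_i|\le k-1$.
- If $r=1$ and $C_1$ is light, then $k'=k$.
- If $r=1$ and $C_1$ is heavy, then $X\not\subseteq C_1$. Otherwise $X$ would avoid $u,v\in S$ and so be a $u$-$v$ separator inside $C_1$, contrary to Lemma 1.1. Hence $|X\cap C_1|\le k-1$.

Thus every recursive call returns a set, and by minimality $\sum_i|X_i|\le\sum_i|X\cap C_i|\le k$. So Step 4 never returns No wrongly.

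It remains to check that $W$ in Step 5 is a deletion set. Each strong component of $D-W$ is contained either in some $C_i\setminus X_i$ or in a strong component of $D-S$ that is not bad. In both cases it is not bad, by heredity. Rigidity gives $Q-W\in\mathcal Q$, so $\mathbf A$ returns the correct answer.

**Running time analysis.** Put $\Phi(Q,k)=f(k)\,k\,|Q|^\gamma$, and consider a call with $k\ge1$. The strong components of $D$ and of $D-S$, and the substructures they induce, can be computed and tested in total time $O(|Q|)$. Lemma 1.1 takes time $O(k|Q|)$. Step 5 takes time $O(\Phi(Q,k))$ because $|W|\le3k+2$. Recursive calls with parameter $0$ stop in Step 1 and together take time $O(|Q|)$, which we charge to their parent. So the call itself costs at most $c\,\Phi(Q,k)$ for a constant $c$.

Let $\rho=\max\{1/2,\,1/d\}<1$. Then
$$\sum_i\Phi(Q[C_i],k')\le\rho\,\Phi(Q,k).$$
Indeed, if $k'=k$, there is a single term and $|Q[C_1]|\le|Q|/2$. If $k'=k-1$, then $f(k')\le f(k)/d$ and $\sum_i|Q[C_i]|^\gamma\le|Q|^\gamma$. Summing over the levels of the recursion bounds the total time by $c\,(1+\rho+\rho^2+\cdots)\,\Phi(Q,k)=O(\Phi(Q,k))$. This proves Theorem 2. ∎

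## 4 Applications

**1. Application to DFVS.** We use the compression routine of Chen et al. in its standard form.

**Proposition 4.1** ([1]; see [2, Section 8.6] for this time bound). *Given a digraph, an integer $j\ge1$ and a dfvs of size $j+1$, one can find a dfvs of size at most $j$, or report that none exists, in time $O(j!\,4^j j^4(n+m))$.*

*Proof of Theorem 1.* Let $\mathcal Q$ be the family of acyclic digraphs, with no additional relations. It is linear-time recognizable, hereditary and rigid. Take $f(t)=t!\,4^t t^4$, $d=4$ and $\gamma=1$.

Algorithm $\mathbf B$ finds an arc $(v,u)$ on a cycle and returns $u,v$. Every $u$-$v$ path forms a cycle with this arc, so every dfvs meets it.

Algorithm $\mathbf A$ starts with $D-W$ and $X=\emptyset$. It puts back the vertices of $W$ one at a time, keeping $X$ a minimum dfvs of the current digraph. After a vertex $x$ is put back, $X\cup\{x\}$ is a dfvs and the optimum is $|X|$ or $|X|+1$. So one use of Proposition 4.1 with $j=|X|$, or an acyclicity test if $X=\emptyset$, yields a new minimum dfvs. We return No as soon as $|X|>k$. This takes time $O(f(k)(n+m)|W|)$, and Theorem 2 gives the claimed bound. ∎

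**2. Further applications.** The results of [6] on Directed Feedback Arc Set, Multicut and Directed Subset Feedback Vertex Set use Theorems 1 and 2 only through their statements. The same holds for the bound of Xiong and Xiao [10]. None of them therefore needs tight separator sequences.

## 5 Proving Lemma 1.1

We first prove a version of the lemma for arc cuts, and then pass to vertex separators by splitting vertices.

### 5.1 Setting up flow definitions

This subsection recalls standard facts on flows with unit capacities [3], with proofs. Let $G$ be a digraph, possibly with parallel arcs, and let $A,B$ be disjoint vertex sets.

An *$A$-$B$ flow* is a set $\varphi$ of arcs such that each vertex outside $A\cup B$ has equally many entering and leaving arcs in $\varphi$. Its *value* $\lambda$ is the number of its arcs leaving $A$ minus the number entering $A$. The *residual digraph* $G_\varphi$ arises from $G$ by reversing the arcs of $\varphi$. If $G_\varphi$ has an $A$-$B$ path, we can *augment* $\varphi$: switching the membership in $\varphi$ of each arc of the path gives a flow of value $\lambda+1$.

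Let $\delta_G(Y)$ be the number of arcs of $G$ leaving $Y$. If $A\subseteq Y\subseteq V(G)\setminus B$, then the net flow out of $Y$ is $\lambda$, and so
$$\delta_G(Y)=\lambda+\delta_{G_\varphi}(Y).\tag{1}$$
Write $A^*$ for the set of vertices reachable from $A$ in $G_\varphi$, and $B^*$ for the set of vertices that reach $B$ in $G_\varphi$.

**Lemma 5.1.** *Let $\varphi$ be an $A$-$B$ flow of value $\lambda$.*

1. *If $F$ is a set of fewer than $\lambda$ arcs, then $G-F$ has an $A$-$B$ path.*
2. *Suppose that $A^*\cap B^*=\emptyset$. Then exactly $\lambda$ arcs of $G$ leave $A^*$, and each vertex of $A^*$ is reachable from $A$ in $G[A^*]$. Likewise, exactly $\lambda$ arcs of $G$ enter $B^*$, and each vertex of $B^*$ reaches $B$ in $G[B^*]$.*

*Proof.* If the first statement failed, the set $Y$ reachable from $A$ in $G-F$ would avoid $B$ and have $\delta_G(Y)\le|F|<\lambda$, contradicting (1).

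For the second, no arc of $G_\varphi$ leaves $A^*$, so $\delta_G(A^*)=\lambda$ by (1). Let $Y$ be the set reachable from $A$ in $G[A^*]$. Every arc of $G$ that leaves $Y$ also leaves $A^*$, so $\delta_G(Y)\le\lambda$. By (1), no arc of $G_\varphi$ leaves $Y$, and hence $Y=A^*$. The claims about $B^*$ follow by reversing all arcs. ∎

### 5.2 Finding two light cuts

**Lemma 5.2.** *Let $G$ be a vertex-weighted digraph with $N$ vertices and arcs in total. Suppose that $G$ has an $s$-$t$ path, and let $k\ge1$. In time $O(kN)$ one can compute light sets $L$ and $R$, possibly empty, such that*

1. *at most $k$ arcs leave $L$, and at most $k$ arcs enter $R$;*
2. *if $F$ is a set of at most $k$ arcs, none with an endpoint in $L\cup R$, then $G-F$ has an $s$-$t$ path.*

*Proof.* Start with $A=\{s\}$, $B=\{t\}$, $L=R=\emptyset$, $\varphi=\emptyset$ and $\lambda=0$. While $A\cap B=\emptyset$ and $\lambda\le k$, perform the first applicable step below. Neighborhoods are taken in $G$.

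- **(a)** If $A^*\cap B^*\neq\emptyset$, augment $\varphi$ and increase $\lambda$ by one.
- **(b)** If $A^*$ is light, set $L:=A^*$ and then $A:=N^+[L]$.
- **(c)** Otherwise, set $R:=B^*$ and then $B:=N^-[R]$.

When the loop ends, return $L$ and $R$.

**Correctness.** The sets $A$ and $B$ never shrink. In step (b), the set $A^*$ contains $s$ but not $t$, so some arc of $G$ leaves it and $A$ grows strictly. Likewise, $B$ grows strictly in step (c). Hence the loop ends. As long as $A$ and $B$ are disjoint, $\varphi$ remains an $A$-$B$ flow of value $\lambda$, because flow is conserved at each vertex at the moment it is added.

The set $L$ is light by choice. So is $R$, because in step (c) it is disjoint from the heavy set $A^*$. Steps (b) and (c) are performed only when $\lambda\le k$, so Lemma 5.1(2) gives Property 1.

For Property 2 we use the following invariant.

> Each vertex of $A$ is reachable from $s$ in $G$ along arcs with tails in $L$, and each vertex of $B$ reaches $t$ in $G$ along arcs with heads in $R$.

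It holds at the start. In step (b), the new $L$ contains the old $A$, and thus the old $L$, so the paths to the old $A$ remain valid. By Lemma 5.1(2), they extend inside the new $L$ to all of its vertices. One more arc reaches any other vertex of $N^+[L]$. Step (c) is symmetric, and step (a) changes none of the four sets.

Now let $F$ be as in Property 2. When the loop ends, either $A$ and $B$ share a vertex or $\lambda=k+1$. In both cases $G-F$ has an $A$-$B$ path, in the second by Lemma 5.1(1). The invariant extends this path to an $s$-$t$ walk using only arcs with an endpoint in $L\cup R$. None of these arcs is in $F$, which proves Property 2.

**Running time.** Group the iterations into at most $k+1$ phases according to the value of $\lambda$ at their start. Until a phase ends, $G_\varphi$ is fixed while $A$ and $B$ only grow. We can therefore maintain $A^*$ by one forward search in $G_\varphi$ and $B^*$ by one backward search. Both searches begin afresh in each phase. When vertices join $A$ or $B$, the corresponding search resumes from those it has not yet marked. So each search scans each vertex and arc at most once per phase.

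While marking vertices, we update the weight of $A^*$ and record whether some vertex has both marks. Choosing the next step then takes constant time. Step (b) only has to process the vertices marked by the forward search since the previous step (b) of the phase, or since the phase began. It adds them to $L$, and adds them and their out-neighbors to $A$, checking each for membership in $B$. Step (c) is symmetric. Step (a) needs one further search and ends the phase. Each phase thus takes time $O(N)$. ∎

### 5.3 Proving the main lemma

*Proof of Lemma 1.1.* Build a digraph $G$ with two copies $x^-,x^+$ of each vertex $x$ of $D$. It has the arcs $(x^-,x^+)$ and $(x^+,x^-)$ for each vertex $x$, and the arc $(x^+,y^-)$ for each arc $(x,y)$ of $D$. Give $x^+$ the weight of $x$, and give $x^-$ weight zero.

A $u$-$v$ path of $D$ gives a $u^+$-$v^+$ path of $G$, so we may apply Lemma 5.2 with $s=u^+$ and $t=v^+$. Let $S$ consist of $u$, $v$, and every vertex that has a copy which is the tail of an arc leaving $L$ or entering $R$. Then $|S|\le2k+2$, and the time used is $O(k(n+m))$.

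Let $C$ be a strong component of $D-S$ that is heavy in $D$, and let $C'$ be the set of all copies of its vertices. Then $G[C']$ is strongly connected. Since $C'$ is heavy, it is contained in neither $L$ nor $R$. If it met one of these sets, some arc of $G[C']$ would leave $L$ or enter $R$, and its tail would put a vertex of $C$ into $S$. Hence $C'$ is disjoint from $L\cup R$.

Finally, let $X\subseteq C$ have at most $k$ vertices, and put $F=\{(x^-,x^+):x\in X\}$. By Lemma 5.2(2), there is a $u^+$-$v^+$ path in $G-F$. It visits no $x^+$ with $x\in X$, because $u\notin X$ and the only arc entering $x^+$ belongs to $F$. The vertices $y$ for which it visits $y^+$, taken in order, form a $u$-$v$ path in $D-X$. So $X$ is not a $u$-$v$ separator. ∎

## 6 Conclusions

We have reproved the theorem of Lokshtanov, Ramanujan and Saurabh in its full generality, and with it the linear time parameterized algorithm for DFVS. The recursion needs only the last two cuts found by one incremental flow computation. As a by-product, the time per recursive call for finding $S$ drops from the $O(k^2|Q|)$ of [6] to $O(k|Q|)$. The overall bound is unchanged, since it is dominated by the compression routine.
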